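\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dist}{\operatorname{dist}}

\title[Measurable Galvin's Theorem and list Schreier decorations]{Measurable Galvin's Theorem and list Schreier decorations with sparse errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greb\'{\i}k [arXiv:2110.01914] proved approximate versions of K\H{o}nig's line coloring Theorem, of balanced orientation and of Schreier decoration for bounded degree Borel graphs with an arbitrary Borel probability measure.
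We show that in all three results the errors can be confined to edges that are pairwise arbitrarily far apart, and that the labels of a Schreier decoration can be taken from prescribed lists.
We also prove Galvin's list edge coloring Theorem for graphings of maximum degree $\Delta$ without odd cycles: lists of size $\Delta$ suffice outside a sparse set of small measure, and lists of size $\Delta+1$ suffice almost everywhere.
No measurable bipartition is assumed.
\end{abstract}

\maketitle

\section{Introduction}

By K\H{o}nig's line coloring Theorem, a finite bipartite graph of maximum degree $\Delta$ has a proper edge coloring with $\Delta$ colors.
Galvin \cite{Galvin} proved the much stronger statement that each edge may be required to take its color from its own list of size $\Delta$.
K\H{o}nig's Theorem and the existence of balanced orientations imply that every finite $2d$-regular graph has a \emph{Schreier decoration}, that is, an orientation and a labeling of edges that make it a Schreier graph of the free group $F_d$.

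The exact measurable analogues of these statements are false, see Remark~\ref{rem:sharp}.
Extending work of T\'oth \cite{Toth} on invariant measures, Greb\'{\i}k \cite{Grebik} proved approximate analogues.
For a bounded degree Borel graph, any Borel probability measure and any $\epsilon>0$, he found the following objects, correct outside a set of vertices of measure less than $\epsilon$:
\begin{itemize}
\item[(I)] a proper edge coloring with $\Delta$ colors, if there are no odd cycles,
\item[(II)] a balanced orientation, if all degrees are even,
\item[(III)] a Schreier decoration, if the graph is $2d$-regular.
\end{itemize}
With $\Delta+1$ colors one can color almost every edge.
This is due to Cs\'oka, Lippner and Pikhurko \cite{CLP} for graphings without odd cycles, to Greb\'{\i}k and Pikhurko \cite{GP} for all graphings, and to Greb\'{\i}k \cite{Vizing} for all measures.
See \cite{BW} for Baire measurable colorings and \cite{BBW} for multigraphs.
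In these results all edges share one palette.
For lists, the closest measurable result that we know of is Bernshteyn's bound $\Delta+o(\Delta)$ for graphings that factor onto a shift action \cite{Bernshteyn}.

In this paper we strengthen (I)--(III) in two ways: the set of errors is made sparse, and the common palette is replaced by lists.

Throughout, $\G=(V,\mathcal{B},E)$ is a simple Borel graph of finite maximum degree $\Delta(\G)$, and edges are unordered pairs.
It is \emph{Borel bipartite} if it has a bipartition into two Borel sets, which is stronger than having no odd cycles.
A set of vertices is \emph{invariant} if it is a union of connected components.
A Borel probability measure $\mu$ on $V$ is \emph{invariant} if it is preserved by all partial Borel injections that keep each vertex in its component; then $(\G,\mu)$ is a \emph{graphing}.
For $F\subseteq E$ we write $V(F)$ for the set of endpoints of edges in $F$, and $\G-F$ for the graph with these edges removed.
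The distance $\dist(e,f)$ of two edges is measured in the line graph of $\G$.

\begin{definition}
A set $F\subseteq E$ is \emph{$k$-sparse} if $\dist(e,f)>k$ for all distinct $e,f\in F$.

A \emph{list assignment} is a Borel map $L$ from $E$ to the finite subsets of $\N$.
An \emph{$L$-coloring} is a Borel map $c$ on the edges such that $c(e)\in L(e)$ for every $e$.
It is \emph{proper} if adjacent edges get different colors.

An \emph{$L$-decoration} is a Borel orientation together with an $L$-coloring that is injective on the in-edges, and also on the out-edges, of every vertex.
\end{definition}

\begin{theorem}\label{th:main}
Let $\G$ be a bounded degree Borel graph, $\mu$ a Borel probability measure on $V$, $L$ a list assignment, $k\in\N$ and $\epsilon>0$.
Each of the following holds, after restricting $\G$ to an invariant $\mu$-conull Borel set, for some $k$-sparse Borel set $F\subseteq E$ with $\mu(V(F))<\epsilon$.
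\begin{itemize}
\item[(I)] Suppose that $\G$ has no odd cycles, and put $\Delta=\Delta(\G)$.
\begin{itemize}
\item[(a)] $\G-F$ has a Borel proper edge coloring with $\Delta$ colors.
\item[(b)] Suppose also that $\mu$ is invariant or that $\G$ is Borel bipartite.
If all lists have size at least $\Delta$, then $\G-F$ has a proper $L$-coloring.
If all lists have size at least $\Delta+1$, then one can take $F=\emptyset$.
\end{itemize}
\item[(II)] $\G-F$ has a Borel orientation in which the in-degree and the out-degree of every vertex $v$ are at most $\lceil \deg_\G(v)/2\rceil$.
\item[(III)] If $\Delta(\G)\le 2d$ and all lists have size at least $d$, then $\G-F$ has an $L$-decoration.
If all lists have size at least $d+1$, then one can take $F=\emptyset$.
\end{itemize}
\end{theorem}

To recover the three results of \cite{Grebik}, use (I)(a), (II), and (III) with constant lists, and extend the coloring or the orientation arbitrarily to $F$ and to the null set.

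The main part is (I)(b) for invariant measures.
Galvin's proof treats the two sides of the bipartition differently, and a graphing without odd cycles need not have a measurable bipartition, even an approximate one.
We do not know whether (I)(b) holds when neither of its two additional hypotheses is satisfied.
In Section~\ref{sec:remarks} we prove its approximate form for acyclic graphs with an arbitrary measure.

\begin{remark}\label{rem:sharp}
For every $\Delta\ge2$ there is a $\Delta$-regular acyclic Borel bipartite graphing with no measurable perfect matching, see Kun \cite{Kun}.
So $F$ cannot be omitted in (I) for lists of size $\Delta$, and $\Delta+1$ is the optimal list size for an almost everywhere coloring.
The null set cannot be omitted either.
Indeed, $F$ is a matching when $k\ge1$, while Marks \cite{Marks} constructed acyclic $\Delta$-regular Borel bipartite graphs with Borel chromatic index $2\Delta-1$.
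\end{remark}

The proof of (I)(b) follows Galvin's kernel method, with the preferences that Fleiner \cite{Fleiner} used for finite graphs, which do not refer to the two sides.
This requires stable matchings.
Given a Borel bipartition, the Gale--Shapley algorithm \cite{GS} provides them; compare \cite{FKPS} for its local version.
Without one we face the stable roommates problem.
Our solution, Theorem~\ref{th:stable}, adapts the rotation elimination of Irving \cite{Irving}, which on finite graphs is obstructed only by odd cycles \cite{Tan}.

The proof of (I)(a) rounds a fractional matching, as in \cite{BKS,BCW}, with the quadratic potential of Schrijver \cite{Schrijver}.
Sparse exceptional sets have been used for edge colorings of graphings in \cite{CLP,Toth}, and for distributed edge colorings in \cite{BBN}.

\section{Preliminaries}

Fix $\G$, $\mu$ and $k$, put $\Delta=\Delta(\G)$, and assume without loss of generality that $k\ge2$ and $\Delta\ge1$.
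All choices from non-empty finite sets are made in a Borel way, by the Lusin--Novikov theorem.
For every $r$, both $V$ and $E$ are finite unions of Borel sets whose elements are pairwise at distance more than $r$ \cite[Proposition~4.6]{KST}.
In particular, every non-null Borel set has a non-null Borel subset of this kind.

By \cite[Proposition~3.2]{GP} there is a Borel probability measure $\nu$ on $V$ with $\mu\le2\nu$ such that every $\nu$-null set lies in an invariant $\nu$-null set.
If $\mu$ is invariant, we take $\nu=\mu$.
For Borel $A\subseteq E$ put
$$\eta(A)=\frac1\Delta\int|\{e\in A:v\in e\}|\,d\nu(v).$$
Then $\eta(E)\le1$ and $\mu(V(A))\le2\Delta\eta(A)$.
The measure $\eta$ is quasi-invariant for the line graph, so it has a cocycle $\rho$ \cite[Section~8]{KM}.
That is, $\eta(g(A))=\int_A\rho(g(e),e)\,d\eta$ for every Borel injection $g:A\to E$ that keeps each edge in its component.
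If $\mu$ is invariant, then $\rho=1$.
From now on, all assertions and conditions are understood to hold outside an invariant $\nu$-null Borel set.

A \emph{splitting} is a Borel graph $\cH$ obtained from a Borel subgraph of $\G$ by splitting each vertex into at most two vertices, which share out its edges.
Borel subgraphs of $\G$ are splittings.
We regard $E(\cH)$ as a subset of $E$, and we keep measuring distances in $\G$.
Edges adjacent in $\cH$ are adjacent in $\G$.

In place of transfinite induction we use the ordering principle of Brezis and Browder \cite{BB}.

\begin{lemma}\label{lem:order}
Let $(P,\preceq)$ be a preordered set in which every increasing sequence has an upper bound, and let $\theta:P\to\mathbb{R}$ be bounded and non-decreasing.
Then above every $p_0\in P$ there is a \emph{terminal} element $p$, meaning that $\theta(p')=\theta(p)$ for all $p'\succeq p$.
\end{lemma}
\begin{proof}
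Choose $p_{n+1}\succeq p_n$ with $\theta(p_{n+1})\ge\sup_{p'\succeq p_n}\theta(p')-2^{-n}$, and let $p$ be an upper bound of this sequence.
\end{proof}

The errors will be added in infinitely many steps.
The following quantity ensures that there is always room for more.

\begin{definition}
Let $F\subseteq E$ be Borel.
Join two elements of $F$ if their distance is at most $2k+2$.
The components of the resulting graph are the \emph{clusters} of $F$, and $C_F(e)$ is the cluster of $e$.
Put
$$\Phi(F)=\int_F|C_F(e)|\,d\eta(e).$$
We call $F$ \emph{admissible} if it is $k$-sparse and $\Phi(F)<\infty$.
A \emph{$\delta$-extension} of an admissible set $F$ is an admissible set $F'\supseteq F$ with $\Phi(F')\le\Phi(F)+\delta$.
\end{definition}

The clusters of an admissible set are finite.
If $F\subseteq F'$, then $\Phi(F')\ge\Phi(F)+\eta(F'\setminus F)$.
By monotone convergence, $\Phi(\bigcup_nF_n)=\lim_n\Phi(F_n)$ for increasing sequences.
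Note that if $2\Delta\delta<\epsilon$, then every $\delta$-extension of $\emptyset$ may serve as the set $F$ in Theorem~\ref{th:main}.

\begin{lemma}\label{lem:room}
Let $F$ be admissible.
There are Borel sets $Y_j\subseteq E\setminus F$ and finite constants $m_j$, for $j\in\N$, such that
\begin{enumerate}
\item $F\cup Y$ is an $m_j\eta(Y)$-extension of $F$ for every Borel set $Y\subseteq Y_j$,
\item $\bigcup_jY_j$ meets every sequence of edges $(e_i)_{i\in\N}$ that has infinitely many distinct terms and satisfies $\dist(e_i,e_{i+1})\le2$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z=\{y\in E:\dist(y,F)>k\}$.
Suppose that a sequence as in (2) avoids $Z$, and pick $f_i\in F$ with $\dist(e_i,f_i)\le k$.
All the $f_i$ lie in one cluster, which is finite.
So there are only finitely many distinct $e_i$, a contradiction.

For $y\in Z$ let $C(y)$ be the cluster of $y$ in $F\cup\{y\}$; it is finite.
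Partition $Z$ into Borel sets $Y_j$ such that for each $j$ there is an $n$ for which $Y_j$ is $2n(2k+2)$-sparse and
$$|C(y)|\le n,\qquad\sum_{e\in C(y)}\rho(e,y)\le n\qquad\text{for all }y\in Y_j.$$
Let $Y\subseteq Y_j$ be Borel.
Then $F\cup Y$ is $k$-sparse.
The sets $C(y)$, for $y\in Y$, are pairwise at distance more than $2k+2$.
Hence they are clusters of $F\cup Y$, and all other clusters of $F\cup Y$ are clusters of $F$.
Therefore
$$\Phi(F\cup Y)-\Phi(F)\le n\,\eta\Bigl(\bigcup_{y\in Y}C(y)\Bigr)\le n^2\eta(Y).\qedhere$$
\end{proof}

A \emph{transversal} of a graph is a set that contains exactly one vertex of each component.

\begin{lemma}\label{lem:cut}
Let $\cD$ be a Borel graph of maximum degree at most $2$ on a standard Borel space $D$.
Let $\pi:D\to E$ be Borel and at most $2$-to-$1$, with $\dist(\pi(a),\pi(a'))\le1$ whenever $a,a'$ are adjacent.
For every $\delta>0$, every admissible set $F$ has a $\delta$-extension $F'$ such that the graph induced by $\cD$ on $D\setminus\pi^{-1}(F')$ has a Borel transversal.
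\end{lemma}
\begin{proof}
Put $\lambda(A)=\int|A\cap\pi^{-1}(e)|\,d\eta(e)$ for Borel $A\subseteq D$, so that $\lambda(D)\le2$ and $\eta(\pi(A))\le\lambda(A)$.
Borel unions of components that have a Borel transversal are closed under countable unions.
Take such a set $W_0$ of maximal measure that contains all finite components and all rays.
Then $W=D\setminus W_0$ is a union of bi-infinite lines.
By maximality, for every Borel $A\subseteq W$ the lines that meet $A$ in a finite non-empty set have null union.

Let $W(F')$ be the union of the lines in $W$ that meet $\pi^{-1}(F')$.
Order by inclusion the admissible sets $F'\supseteq F$ with
$$\Phi(F')\le\Phi(F)+\tfrac{\delta}{2}\lambda(W(F')),$$
and let $F'$ be terminal for $\theta(F')=\lambda(W(F'))$.
It is a $\delta$-extension of $F$.

Suppose that $W\setminus W(F')$ is not null, and apply Lemma~\ref{lem:room} to $F'$.
By (2) there is a $j$ such that the union $B$ of the lines meeting $A=\pi^{-1}(Y_j)\cap(W\setminus W(F'))$ is not null.
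Almost every line of $B$ meets $A$ in an infinite set.
By the marker lemma \cite[Lemma~6.7]{KM}, $A$ has Borel subsets $A'$ of arbitrarily small measure that still meet almost every line of $B$.
Choose one with $m_j\lambda(A')\le\frac\delta2\lambda(B)$.
By (1), the set $F'\cup\pi(A')$ contradicts terminality.

So removing $\pi^{-1}(F')$ cuts $W$ into finite paths and rays, and these have a Borel transversal.
On $W_0$ we use that a Borel subgraph of a locally finite Borel graph with a Borel transversal has one too.
\end{proof}

\section{K\H{o}nig's line coloring Theorem with sparse errors}

\begin{proposition}\label{pr:matching}
Let $\cH$ be a splitting without odd cycles, $F$ an admissible set and $\delta>0$.
Suppose that $\cH-F$ has maximum degree at most $q$, where $q\ge1$.
Then there are a $\delta$-extension $F'$ of $F$ and a Borel matching in $\cH-F'$ that covers all vertices of degree $q$ in $\cH-F'$.
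\end{proposition}
\begin{proof}
For a function $x$ on $E(\cH)$ write $x(v)=\sum_{e\ni v}x(e)$.
Let $P$ consist of the pairs $(F_1,x)$ such that $F_1\supseteq F$ is admissible and $x:E(\cH)\to\{0,\dots,q\}$ is a Borel function that vanishes on $F_1$ and satisfies
\begin{equation}\label{eq:frac}
x(v)\le q\text{ for all }v,\qquad x(v)=q\text{ if }\deg_{\cH-F_1}(v)=q.
\end{equation}
Put $Q(x)=\int x^2\,d\eta\le q^2$ and $\kappa=2q^2/\delta$.
Write $(F_1,x_1)\preceq(F_2,x_2)$ if $F_1\subseteq F_2$ and
\begin{equation}\label{eq:order}
\eta(x_1\ne x_2)+\kappa\bigl(\Phi(F_2)-\Phi(F_1)\bigr)\le2\bigl(Q(x_2)-Q(x_1)\bigr).
\end{equation}
Along an increasing sequence $\Phi$ stays bounded, and by the Borel--Cantelli lemma the functions are eventually constant at almost every edge.
The union of the sets and the limit of the functions form an upper bound.

Apply Lemma~\ref{lem:order} with $\theta=Q$, starting from $F$ and the indicator function of $E(\cH)\setminus F$.
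We get a terminal pair $(F_1,x)$, and $F_1$ is a $\delta$-extension of $F$ by \eqref{eq:order}.
Let $R=\{e:0<x(e)<q\}$.
It suffices to show that $R$ is null, since then $\{e:x(e)=q\}$ is the required matching.

Suppose first that the edges lying on $\cH$-cycles contained in $R$ form a non-null set.
Fixing the length of the cycles and passing to a sufficiently sparse subset, we find a Borel family of disjoint such cycles with non-null union.
They have even length.
Let $h$ be alternately $1$ and $-1$ along each of them, and $0$ elsewhere.
Both pairs $(F_1,x\pm h)$ lie in $P$, and one of them increases $Q$ by at least $\eta(h\ne0)>0$.
This contradicts terminality.

So we may assume that $R$ is a forest in $\cH$.
Suppose that $r=\eta(R)>0$.
Let $D=\{(e,v):e\in R,\ v\in e\}$ be the set of \emph{darts}, and put $\pi(e,v)=e$.
At each vertex $v$ with at least two edges in $R$, order these edges cyclically.
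Put $\tau(e,v)=(e',w)$, where $e'=vw$ is the edge that follows $e$ at $v$.
Then $\tau$ is a partial Borel injection; let $\cD$ be its graph.
Each component of $\cD$ traces a non-backtracking walk in a forest, hence a path.
So $\cD$ is acyclic, and the two darts of an edge lie in different components.

Choose $\delta'>0$ with $(1+\kappa+2q^2)\delta'\le r/4$.
Let $F_2$ be a $\delta'$-extension of $F_1$ given by Lemma~\ref{lem:cut}, and put $N=F_2\setminus F_1$, so that $\eta(N)\le\delta'$.
Let $\cD'$ be the graph induced by $\cD$ on the darts of $R\setminus N$.
Using a transversal, we find a Borel function $\sigma$ with values $\pm1$ that alternates along $\cD'$.
Define
$$h(e)=\tfrac12\bigl(\sigma(e,u)+\sigma(e,v)\bigr)\in\{-1,0,1\}\qquad\text{for }e=uv\in R\setminus N,$$
and $h(e)=0$ for all other edges.

We may assume that $\eta(h\ne0)\ge r/4$.
To see this, use the transversal to give distinct labels from $2^\N$ to the components of $\cD'$.
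For large $n$, the edges of $R\setminus N$ whose two darts have labels differing in the first $n$ digits have measure at least $r/2$.
Multiply $\sigma$ by a uniformly random sign function of these $n$ digits.
Each such edge then has $h(e)\ne0$ with probability $1/2$, so some outcome works.

Let $x_\pm$ equal $x\pm h$ outside $N$ and $0$ on $N$.
We check \eqref{eq:frac} for $(F_2,x_\pm)$ at a vertex $v$ of $\cH$.
By sparsity, at most one edge at $v$ is in $N$.
If there is one, then $\deg_{\cH-F_2}(v)<q$ and only the inequality is needed.
\begin{itemize}
\item If $v$ has no edge in $R$, then $h$ vanishes on the edges at $v$.
\item If $v$ has exactly one edge $e$ in $R$, then $x$ vanishes on its other edges and $x(v)<q$.
So only the inequality is needed, and it holds because $x_\pm(e)\le q$.
\item If $v$ has at least two edges in $R$ and none of them is in $N$, then
$$h(v)=\tfrac12\sum_{e\in R,\ e\ni v}\bigl(\sigma(e,v)+\sigma(\tau(e,v))\bigr)=0.$$
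\item If $v$ has at least two edges in $R$ and one of them, say $g$, is in $N$, then the values of $\sigma$ cancel in the same pairs, apart from two values.
Thus $|h(v)|\le1\le x(g)$, and so $x_\pm(v)\le x(v)$.
\end{itemize}
Hence both pairs $(F_2,x_\pm)$ lie in $P$.
For one of the two signs,
$$Q(x_\pm)-Q(x)\ge\eta(h\ne0)-q^2\delta'>0.$$
The left-hand side of \eqref{eq:order} is at most $\eta(h\ne0)+(1+\kappa)\delta'$, so \eqref{eq:order} holds by the choice of $\delta'$.
This contradicts terminality.
\end{proof}

\begin{corollary}\label{cor:konig}
Under the assumptions of Proposition~\ref{pr:matching}, there is a $\delta$-extension $F'$ of $F$ such that $\cH-F'$ has a Borel proper edge coloring with $q$ colors.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{pr:matching} $q$ times with $\delta/q$ in place of $\delta$, each time removing the matching found.
Each application lowers the bound on the degree by one.
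\end{proof}

Taking $\cH=\G$, $F=\emptyset$ and $q=\Delta$ proves Theorem~\ref{th:main}~(I)(a).

\section{Balanced orientation with sparse errors}

\begin{proposition}\label{pr:orient}
Let $\cH$ be a splitting, $F$ an admissible set and $\delta>0$.
Then there are a $\delta$-extension $F'$ of $F$ and a Borel orientation of $\cH-F'$ in which the in-degree and the out-degree of every vertex $v$ are at most $\lceil\deg_\cH(v)/2\rceil$.
\end{proposition}
\begin{proof}
At each vertex arrange the edges into pairs, leaving at most one unpaired.
Let $\cD$ be the graph on $E(\cH)$ that joins paired edges.
Apply Lemma~\ref{lem:cut} with $\pi$ the inclusion map.
The components of $\cD$ that remain after removing $F'$ are trails in $\cH$, possibly closed or infinite.
Orient each edge of the transversal, and orient its trail consistently with it.
Each pair at $v$ contributes at most one in-edge and at most one out-edge, and so does the unpaired edge.
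\end{proof}

Taking $\cH=\G$ and $F=\emptyset$ proves Theorem~\ref{th:main}~(II).

A \emph{preference system} on $\cH$ is a Borel assignment, to every vertex $v$, of a linear order $<_v$ on the edges at $v$.
Smaller edges are called \emph{better}.
An edge $f$ \emph{dominates} an edge $e$ if $f<_ve$ at a common endpoint $v$.
The next construction is taken from \cite{Fleiner}.

\begin{corollary}\label{cor:pref}
Under the assumptions of Proposition~\ref{pr:matching}, there are a $\delta$-extension $F'$ of $F$ and a preference system on $\cH-F'$ in which every edge is dominated by at most $q-1$ edges.
\end{corollary}
\begin{proof}
Apply Corollary~\ref{cor:konig} with the colors $1,\dots,q$.
Then, for each $i\le q/2$ in turn, apply Proposition~\ref{pr:orient} to the edges of colors $i$ and $q+1-i$.
Use $\delta/q$ in each of these at most $q$ steps, and let $F'$ be the final extension.

The edges of colors $i$ and $q+1-i$ outside $F'$ are now oriented with all in-degrees and out-degrees at most one.
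Give each of them the position $i$ at its tail and the position $q+1-i$ at its head.
If $q$ is odd, give the edges of color $(q+1)/2$ that position at both ends.
The positions at each vertex are distinct, and we order the edges by them.
The two positions of an edge add up to $q+1$, so at most $q-1$ edges dominate it.
\end{proof}

\section{Measurable Galvin's Theorem}

In this section $\cH$ is a splitting that satisfies one of the following conditions:
\begin{itemize}
\item[(A)] $\cH$ is Borel bipartite,
\item[(B)] $\mu$ is invariant and $\cH$ is a subgraph of $\G$ without odd cycles.
\end{itemize}
Both conditions pass to Borel subgraphs.
A matching is \emph{stable} if every other edge is dominated by one of its edges.
We first find a matching that is stable up to a sparse set $N$.

\begin{theorem}\label{th:stable}
Let $\cH$ satisfy (A) or (B) and carry a preference system.
Let $F$ be admissible and $\delta>0$.
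Then there are a Borel set $N\subseteq E(\cH)\setminus F$ and a Borel matching $M\subseteq E(\cH)\setminus N$ such that $F\cup N$ is a $\delta$-extension of $F$, and every edge of $\cH$ outside $M\cup N$ is dominated by an edge of $M\cup N$.
\end{theorem}
\begin{proof}
Given $T\subseteq E(\cH)$ and $u\in V(T)$, let $b(u)$ be the best edge of $T$ at $u$.
If $b(u)=uv$, we say that $u$ \emph{offers} this edge to $v$.
To \emph{prune} $T$ at a set of vertices is to delete, at each vertex $v$ of this set, all edges worse than the best edge offered to $v$.
The best offer $uv$ to a vertex $v$ survives pruning, because $v$ has no better offer and $u$ has no better edge.
So it is still offered to $v$ afterwards.

\smallskip
\emph{Case (A).}
This is the Gale--Shapley algorithm.
Let $V_0,V_1$ be a Borel bipartition.
Start from $E(\cH)$, prune repeatedly at $V_1$, and let $T$ be the intersection of the resulting sequence.
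The sequence is eventually constant on every finite set of edges.
So in $T$ each vertex of $V_1$ receives at most one offer, and the edges offered to $V_1$ form a matching $M$.
It dominates the deleted edges at their ends in $V_1$, and the edges of $T\setminus M$ at their ends in $V_0$.
Take $N=\emptyset$.

\smallskip
\emph{Case (B).}
Let $P$ consist of the pairs $(T,N)$ of disjoint Borel subsets of $E(\cH)$ such that
\begin{enumerate}
\item every edge $e\in E(\cH)\setminus(T\cup N)$ has a \emph{witness}, that is, an edge $f<_ve$ at an endpoint $v$ of $e$ such that $f\in N$ or $f$ is offered to $v$ in $T$,
\item $N\cap F=\emptyset$, the set $F\cup N$ is admissible, and $\Phi(F\cup N)\le\Phi(F)+\delta\,\eta(E(\cH)\setminus T)$.
\end{enumerate}
Write $(T,N)\preceq(T',N')$ if $T\supseteq T'$ and $N\subseteq N'$.
Condition (1) for $e$ involves only finitely many edges, so intersections and unions give upper bounds for increasing sequences.
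The pair $(E(\cH),\emptyset)$ lies in $P$.
Let $(T,N)$ be terminal for $\theta(T,N)=\eta(E(\cH)\setminus T)$.
We will show that $T$ is a matching, and then $M=T$ is as required.
Below, offers refer to this $T$ unless we say otherwise.

\begin{claim}\label{cl:worst}
Every $v\in V(T)$ receives exactly one offer, and this offer is the worst edge of $T$ at $v$.
\end{claim}
\begin{proof}
Pruning $T$ at all vertices preserves (1) and (2), since best offers survive.
By terminality it deletes only a null set.
So every offer is the worst edge of $T$ at its recipient, and no vertex receives two offers.
The map that sends $u$ to the recipient of $b(u)$ is therefore a Borel injection of $V(T)$ into itself.
As $\mu$ is invariant, it is onto up to a null set.
\end{proof}

Let $U$ be the set of vertices with at least two edges in $T$.
For $x\in U$ the edge $b(x)$ is not the worst at $x$, so it is not offered to $x$.
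That is,
\begin{equation}\label{eq:inj}
b(u)\ne b(x)\qquad\text{for all }x\in U\text{ and }u\in V(T)\setminus\{x\}.
\end{equation}
For $x\in U$ let $s(x)=xy$ be the second best edge of $T$ at $x$, and let $\psi(x)$ be the vertex that makes the offer to $y$.
Since $s(x)\ne b(x)$, we have $\psi(x)\ne x$, and Claim~\ref{cl:worst} gives
\begin{equation}\label{eq:better}
s(x)<_yb(\psi(x)).
\end{equation}
In particular, $y\in U$.
Also $\psi(x)\in U$.
Otherwise $b(\psi(x))$ would be the only edge of $T$ at $\psi(x)$, so it would be offered to $\psi(x)$.
It would then equal $b(y)$, contrary to \eqref{eq:inj}.

Thus $\psi$ is a Borel map from $U$ to $U$, and $x$ is joined to $\psi(x)$ by a path of length two in $\cH$.
As $\cH$ has no odd cycles, every forward orbit of $\psi$ is independent in $\cH$.

\begin{claim}\label{cl:rotate}
If $X\subseteq U$ is Borel and independent in $\cH$, then condition (1) holds for
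$$T'=T\setminus b(X),\qquad N'=N\cup b\bigl(X\setminus\psi(X)\bigr).$$
\end{claim}
\begin{proof}
For $x\in X$ the edge $s(x)$ stays in $T'$, since it is not $b(x)$ and its other end is not in $X$.
So $x$ offers $s(x)$ in $T'$.
Now consider an offer $b(u)=uv$ in $T$.
If $u\notin X$, then it is still offered to $v$ in $T'$, by \eqref{eq:inj}.
If $u\in X\setminus\psi(X)$, then it belongs to $N'$.
If $u=\psi(x)\in X$ with $x\in X$, then $v$ is offered $s(x)$ in $T'$, and $s(x)<_vb(u)$ by \eqref{eq:better}.
So every old witness is either kept or replaced by a better one.
The last case also provides witnesses for the edges of $b(X)\setminus N'$.
\end{proof}

Suppose that $U$ is not null.
For $\ell\ge1$ and a Borel set $A\subseteq U$ whose points are pairwise at distance more than $4\ell$ in $\G$, the set
$$X=A\cup\psi(A)\cup\dots\cup\psi^{\ell-1}(A)$$
is independent in $\cH$.
We choose $\ell$ and a non-null set $A$ so that the pair $(T',N')$ from Claim~\ref{cl:rotate} satisfies (2).
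Since $\eta(b(X))>0$, this contradicts terminality.

If the periodic points of $\psi$ form a non-null set, take $A$ to consist of points of one period $\ell$.
Then $\psi(X)=X$, so $N'=N$ and (2) holds.

Otherwise, we may assume that all forward orbits of $\psi$ are injective.
For $x\in U$ the edges $b(\psi^i(x))$, $i\in\N$, are then distinct by \eqref{eq:inj}, and consecutive ones are at distance at most $2$.
Apply Lemma~\ref{lem:room} to $F\cup N$.
By its part (2), the set $\{x\in U:b(x)\in Y_j\}$ is non-null for some $j$.
Choose $\ell$ with $\delta\ell\ge m_j$, and take $A$ inside this set.
The maps $b\circ\psi^i$, for $i<\ell$, are injective on $A$ and have disjoint images.
By invariance, $\eta(b(X))=\ell\,\eta(b(A))$.
Since $X\setminus\psi(X)\subseteq A$, part (1) of Lemma~\ref{lem:room} shows that $N'\cap F=\emptyset$, that $F\cup N'$ is admissible, and that
$$\Phi(F\cup N')-\Phi(F\cup N)\le m_j\,\eta(b(A))\le\delta\,\eta(b(X)).$$
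So (2) holds again.
Hence $U$ is null, and $T$ is a matching.
\end{proof}

\begin{theorem}\label{th:galvin}
Let $\cH$ satisfy (A) or (B), let $F$ be admissible and $\delta>0$.
Suppose that $\cH-F$ has maximum degree at most $q$, where $q\ge1$.
\begin{enumerate}
\item If all lists have size at least $q$, then $\cH-F'$ has a proper $L$-coloring for some $\delta$-extension $F'$ of $F$.
\item If all lists have size at least $q+1$, then $\cH$ has a proper $L$-coloring.
\end{enumerate}
\end{theorem}
\begin{proof}
Corollary~\ref{cor:pref} gives a $\delta/2$-extension $F_0$ of $F$ and a preference system on $\cH-F_0$ in which every edge is dominated by at most $q-1$ edges.
We treat the colors $\gamma=0,1,2,\dots$ in turn.
At stage $\gamma$ we apply Theorem~\ref{th:stable} to a subgraph $\cH_\gamma$ of $\cH-F_0$, specified below, with $F_\gamma$ and $\delta2^{-\gamma-2}$.
This gives $M_\gamma$ and $N_\gamma$.
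We color $M_\gamma$ with $\gamma$ and put $F_{\gamma+1}=F_\gamma\cup N_\gamma$.
The set $F'=\bigcup_\gamma F_\gamma$ is a $\delta$-extension of $F$, and it is the disjoint union of $F_0$ and the sets $N_\gamma$.

(1) Let $\cH_\gamma$ consist of the edges outside $F_\gamma$ that are not yet colored and have $\gamma$ in their list.
The sets $M_\gamma\cup N_\gamma$ are then pairwise disjoint.
Suppose that an edge $e$ of $\cH-F'$ is never colored.
It is dominated by an edge of $M_\gamma\cup N_\gamma$ for every $\gamma\in L(e)$.
So at least $q$ edges dominate it, a contradiction.

(2) First give each edge of $F_0\cap E(\cH)$ the least color in its list; no two of these edges are adjacent.
Let $\cH_\gamma$ consist of the edges that are not yet colored, have $\gamma$ in their list, and are not adjacent in $\cH$ to an edge of $F_0$ of color $\gamma$.
The resulting partial coloring is proper, and the sets $M_\gamma$ are pairwise disjoint.
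Suppose that an edge $e$ is never colored.
For every $\gamma\in L(e)$ one of the following holds:
\begin{itemize}
\item $e$ is dominated by an edge of $M_\gamma$,
\item $e$ is at distance at most $1$ from an edge of $N_\gamma$, or from an edge of $F_0$ of color $\gamma$.
\end{itemize}
The first alternative holds for at most $q-1$ colors.
The second holds for at most one color, because $F'$ is $2$-sparse and each of its edges is responsible for only one color.
So $|L(e)|\le q$, a contradiction.
\end{proof}

Taking $\cH=\G$, $F=\emptyset$ and $q=\Delta$ proves Theorem~\ref{th:main}~(I)(b).

\section{List Schreier decoration}

As in the finite setting and in \cite{Grebik}, we reduce decorations to edge colorings of an auxiliary bipartite graph.
Given a Borel orientation $S$ of $\G$, split every vertex $v$ into $v^+$, which receives the out-edges of $v$, and $v^-$, which receives the in-edges.
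The resulting splitting $\G_S$ is Borel bipartite.
A proper $L$-coloring of a subgraph of $\G_S$, together with $S$, is an $L$-decoration of the corresponding subgraph of $\G$.

\begin{proof}[Proof of Theorem~\ref{th:main}~(III)]
Choose $\delta>0$ with $4\Delta\delta<\epsilon$.
Proposition~\ref{pr:orient} gives a $\delta$-extension $F$ of $\emptyset$ and a Borel orientation of $\G-F$ with all in-degrees and out-degrees at most $d$.
Extend it to a Borel orientation $S$ of $\G$.
Then $\G_S$ satisfies (A), and $\G_S-F$ has maximum degree at most $d$.
Both assertions of (III) now follow from Theorem~\ref{th:galvin} with $\cH=\G_S$ and $q=d$.
\end{proof}

\section{Remarks}\label{sec:remarks}

Invariance of the measure is used only in Case (B) of Theorem~\ref{th:stable}: once in Claim~\ref{cl:worst}, and once to compute $\eta(b(X))$.
For a general measure the cocycle may be summable along the orbits of $\psi$, and then a long segment of an orbit does not pay for the error at its start.
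We leave open whether Theorem~\ref{th:main}~(I)(b) holds for every graph without odd cycles and every measure.

For acyclic graphs, its approximate form does hold for every measure, even with shorter lists.
The proof uses the weighted counting of alternating paths from \cite{Grebik}, applied to paths that may change their pair of colors on the way.

\begin{proposition}
Let $\G$ be an acyclic bounded degree Borel graph, $\mu$ a Borel probability measure on $V$ and $\epsilon>0$.
Let $L$ be a list assignment with $|L(uv)|\ge\max\{\deg_\G(u),\deg_\G(v)\}$ for every edge $uv$.
Then $\G-F$ has a proper $L$-coloring for some Borel set $F\subseteq E$ with $\mu(V(F))<\epsilon$.
\end{proposition}
\begin{proof}
We may assume that all lists have size at most $\Delta$.
Fix $K>4\Delta^2/\epsilon$.
For a proper partial $L$-coloring $c$, let $U_c$ be the set of uncolored edges.
Write $c\preceq c'$ if
$$\eta(c\ne c')\le2K\bigl(\eta(U_c)-\eta(U_{c'})\bigr),$$
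where being uncolored counts as a value.
Increasing sequences converge almost everywhere to upper bounds, by the Borel--Cantelli lemma.
Let $c$ be terminal for $\theta(c)=-\eta(U_c)$.

For every colored edge $f$ and every $v\in f$, choose an injection $\iota_{f,v}$ from the other edges at $v$ into $L(f)\setminus\{c(f)\}$ as follows.
An edge whose color lies in $L(f)$ is sent to its own color, and every other edge is sent to a color not used at $v$.
This is possible because $|L(f)|\ge\deg_\G(v)$.

Consider triples $(e,v,\alpha)$ with $v\in e$ and $\alpha\in L(e)$.
If an edge $f=vw\ne e$ has color $\alpha$, the \emph{successor} of this triple is $(f,w,\iota_{f,v}(e))$.
A triple is determined by its successor.
For $e=uv\in U_c$ pick a color $\alpha\in L(e)$ not used at $u$.
Let $(e_i,v_i,\alpha_i)_i$ be the maximal sequence of successors that starts with $(e,v,\alpha)$.
Its edges form a path, since $\G$ is acyclic.
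A starting triple is not a successor, so sequences with different starting edges have no triple in common.
Hence every edge lies on at most $2\Delta$ of the paths, and
\begin{equation}\label{eq:count}
\int_{U_c}\sum_i\rho(e_i,e)\,d\eta(e)\le2\Delta.
\end{equation}

For any index $j$ of the sequence, we can give $e_i$ the color $\alpha_i$ for all $i<j$ and uncolor $e_j$.
The coloring stays proper, because at $v_i$ the edge $e_i$ takes the old color of $e_{i+1}$, while $e_{i+1}$ takes the old color of $e_i$ or a color not used at $v_i$.
If $j$ is the last index, we can also give $e_j$ the color $\alpha_j$.

Suppose that $\sum_i\rho(e_i,e)\le K$ for a non-null set of edges $e\in U_c$.
For each such $e$ there is an index $j$ that is the last one or satisfies $\rho(e_j,e)\le1/2$.
Pass to a non-null $(2j+2)$-sparse Borel set $A$ of edges with the same $j$, and recolor along all their paths at once.
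This changes $c$ on a set of measure at most $K\eta(A)$ and decreases $\eta(U_c)$ by at least $\eta(A)/2$, contradicting terminality.
So \eqref{eq:count} gives $\eta(U_c)\le2\Delta/K$.
Let $F$ consist of $U_c$ and the edges of the discarded null set.
Then $\mu(V(F))\le4\Delta^2/K<\epsilon$.
\end{proof}

\end{document}
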